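\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hM}{\widehat M}
\newcommand{\oK}{\overline{\mathcal K}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
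\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[Jumping phenomena, Hilbert schemes and Quot schemes]
{Jumping phenomena on moduli spaces of parabolic connections and blowing-ups of Hilbert and Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20, Secondary 14C05, 34M55.}
\keywords{Parabolic connection, Higgs bundle, apparent singularity, Hilbert scheme, Quot scheme.}

\begin{document}

\begin{abstract}
We study apparent singularities and dual parameters on the whole moduli space of parabolic Higgs bundles or connections with a cyclic vector, for any genus and any number of poles. For Higgs bundles of any rank, this space is an explicit open subset of one determinantal blowing-up of a Hilbert scheme of points on a surface. For rank $2$ connections we find the exact locus on which the analogous statement holds. It holds globally, for some birational model of the surface, if and only if the moduli space has dimension at most $4$. It holds in every dimension when the Hilbert scheme is replaced by a Quot scheme with residues. On $\bP^1$ we write down the equations and the universal family for all bundle types.
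\end{abstract}

\maketitle

\section{Introduction}

Our aim is a global description of the moduli spaces of parabolic Higgs bundles and parabolic connections in terms of \emph{apparent singularities} and \emph{dual parameters}. These coordinates appear in Okamoto's Hamiltonian form of the Garnier systems \cite{Oka}. Arinkin--Lysenko \cite{AL} and Oblezin \cite{Obl} interpreted them geometrically in rank $2$ on $\bP^1$, and Komyo--Loray--Saito--Szab\'o \cite{KLSS} treated curves of any genus. For Higgs bundles they are the separated variables of \cite{Hur,GNR}. They identify an open set of the moduli space with an open set of a Hilbert scheme of points on a surface. This open set misses the locus where the type of the underlying bundle jumps.

Komyo and Saito \cite{KS} included the jumping locus in rank $2$ on $\bP^1$ with $n=5$ poles. Their main theorems \cite[Theorems 1.2 and 1.4]{KS} map the moduli spaces with a cyclic vector injectively into blowing-ups of Hilbert schemes of two points. For $n\ge6$ their injectivity theorems cover only the bundle type $\cO\oplus\cO(-1)$. We decide, for every $n$ and every genus, whether the global statement holds. It does for Higgs bundles. For connections it fails, and we prove the statement that replaces it.

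Let $C$ be a smooth connected complex projective curve of genus $g$, with canonical bundle $K$. Fix distinct points $t_1,\dots,t_n$ with $n\geq1$. Put $D=t_1+\dots+t_n$ and $L=K(D)$, and assume $\ell:=\deg L>0$. We consider bundles $E$ of rank $r\ge2$ and degree $r(g-1)+1$, so that $\chi(E)=1$. They carry a Higgs field or a connection $\nabla\colon E\to E\otimes L$ whose residual eigenvalues are fixed, distinct and generic in the sense of \eqref{generic}. The moduli spaces $M_H$ of Higgs bundles and $M$ of connections have dimension $2N$, where
\[
N=r(g-1)+1+\tbinom r2\ell .
\]
We assume $N\geq1$. Adding a line $[\sigma]\subset H^0(E)$, called a \emph{cyclic vector}, gives the spaces $\hM_H$ and $\hM$. For $g=0$ and $r=2$ we have $N=n-3$, and these are the spaces of \cite{KS}.

Let $\Sigma=\bL\cup C_\infty$ be the ruled surface compactifying the total space $\bL$ of $L$. Blow up the residual eigenvalues in the fibres over $D$, and remove the proper transforms of these fibres. We call the result $\oK$ and put $\cK=\oK\setminus C_\infty$.

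If $\Delta$ is an effective Cartier divisor on a variety $X$ and $\Lambda\subset\Delta$ is a closed subscheme, we write $X[\Lambda/\Delta]$ for the open subset of the blowing-up of $X$ along $\Lambda$ on which the pull-back of $\Delta$ equals the exceptional divisor.

\begin{Thm}[Theorem \ref{higgs}]\label{A}
For all $r$, $g$ and $n$, the apparent singularities and dual parameters give an isomorphism
\[
\hM_H\;\cong\;\Hilb^N(\cK)[\Lambda_H/\Delta_H].
\]
Here $\Lambda_H$ is defined by the maximal minors of an explicit $N\times(N+1)$ evaluation matrix, and $\Delta_H$ by one of these minors.
\end{Thm}

For connections we take $r=2$. Put $V=\cO\oplus L^{-1}$. The pair $(\sigma,\nabla\sigma)$ is an inclusion $V\subset E$ of colength $N$, and so defines a point of the Quot scheme $\Quot^N(V^*)$. Recording also the residues of $\nabla$, we get a point of a smooth variety $\cQ$, which is affine and birational over $\Quot^N(V^*)$. It shares a dense open subset with $\Hilb^N(\oK)$.

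\begin{Thm}[Theorems \ref{conn} and \ref{charts}]\label{B}
Let $r=2$. For all $g$ and $n$ there is an isomorphism
\[
\hM\;\cong\;\cQ[\Lambda/\Delta],
\]
where $\Lambda$ is defined by the maximal minors of an explicit linear system and $\Delta$ by its determinant. For $g=0$, this system and the universal family are given by closed formulas on charts which cover all bundle types.
\end{Thm}

Let $\phi\colon\hM\dashrightarrow\Hilb^N(\oK)$ be the birational map given by the apparent singularities and dual parameters. Let $\hM^\circ\subset\hM$ be the open set where $\sigma$ has no multiple zero and no zero on $D$.

\begin{Thm}[Theorems \ref{domain} and \ref{models}]\label{C}
Let $r=2$.
\begin{enumerate}
\item The map $\phi$ lifts to an open immersion of $\hM^\circ$ into a blowing-up of $\Hilb^N(\oK)$. The complement of $\hM^\circ$ has codimension at least $2$. If $g=0$, then $\hM^\circ\to M$ is surjective.
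\item At every point outside $\hM^\circ$, the map $\phi$ is undefined, even as a map to $\Sym^N(\Sigma)$. Such points exist if and only if $N\ge2$.
\item There is a quasi-projective surface $S$ birational to $\Sigma$ such that $\phi$ lifts to an embedding of all of $\hM$ into a blowing-up of $\Hilb^N(S)$ if and only if $N\le2$. For $g=0$ this means $n\le5$.
\end{enumerate}
\end{Thm}

Part (2) shows that \cite[Theorem 1.4]{KS} needs a correction along the five surfaces $\sigma(t_i)=0$, where the limit formulas of \cite[\S5.3]{KS} have poles. One can restrict to $\hM^\circ$, or change the surface as in (3). Part (3) also shows that no change of surface extends that theorem to $n\ge6$.

Some of the ingredients are known. The inclusion $V\subset E$ is Drinfeld's Frobenius--Hecke sheaf, used in \cite{Obl,KS}. The identification of Higgs bundles with a section with a relative Hilbert scheme of spectral curves appears in various forms in \cite[Appendix B]{PT}, \cite[Theorem 3.8]{CX} and \cite[Theorem 7.1]{Ray}. For twisted Higgs bundles on $\bP^1$, Rayan \cite[Theorems 7.3 and 9.6]{Ray} shows that this relative Hilbert scheme is a blowing-up of the Higgs moduli space. Theorem \ref{A} concerns its other projection, to the Hilbert scheme of the surface.

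For connections without poles and $g\ge2$, Dimakis--Dinh--Xu \cite{DDX} construct Lagrangian correspondences with Hilbert schemes when the apparent singularities are distinct, and Dinh--Figiel--Teschner \cite{DFT} study the collision of two of them. Choi--Xu \cite{CX} point out that Hilbert schemes do not capture general collisions, and extend the correspondence in any rank using Calogero--Moser spaces. To our knowledge, neither the description in Theorem \ref{B} nor the exact locus and the bound in Theorem \ref{C} have appeared before. We do not treat connections of rank $r\geq3$, or non-generic eigenvalues.

Section \ref{prelim} fixes notation, proves a criterion for a linear system to define a blowing-up, and bounds the jumping loci. Section \ref{sechiggs} proves Theorem \ref{A}. Section \ref{secconn} proves Theorem \ref{B} and constructs the jumping families. Section \ref{secapp} proves Theorem \ref{C}.

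\section{Preliminaries}\label{prelim}

\subsection{Connections and Higgs bundles with a cyclic vector}

A \emph{$\lambda$-connection} is a linear map $\nabla\colon E\to E\otimes L$ with $\nabla(fs)=\lambda s\otimes df+f\nabla s$. We take $\lambda=0$ for Higgs bundles and $\lambda=1$ for connections. In statements which hold in both cases, $M$ and $\hM$ stand for either moduli space.

Fix numbers $\nu_{ij}$ for $1\le i\le n$ and $1\le j\le r$, with $\nu_{i1},\dots,\nu_{ir}$ distinct for each $i$. We assume
\begin{equation}\label{generic}
\sum_{i,j}\nu_{ij}+\lambda\deg E=0,\qquad
\sum_i\sum_{j\in J_i}\nu_{ij}\notin\lambda\bZ
\end{equation}
for all proper nonempty subsets $J_1,\dots,J_n\subset\{1,\dots,r\}$ of equal size. We require $\res_{t_i}\nabla$ to have characteristic polynomial $\theta_i(\eta)=\prod_j(\eta-\nu_{ij})$. Its eigenspaces determine the parabolic structure. For $r=2$ we write $\nu_i^\pm$ for the eigenvalues and $l_i^\pm\subset E|_{t_i}$ for the eigenlines.

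By \eqref{generic} and the residue theorem, $E$ has no nonzero proper invariant subbundle. Hence $(E,\nabla)$ is stable, and every nonzero section generates $E$ under $\nabla$ at the generic point.

We use the following standard facts; see \cite{IIS,Ina} for connections and \cite{Bot,Mar} for Higgs bundles. The space $M$ is smooth and quasi-projective of pure dimension $2N$. It has a universal family, since rank and degree are coprime. Its tangent space is the first hypercohomology of
\[
\cF^0\longrightarrow\cF^1,\qquad\psi\longmapsto\nabla\psi-\psi\nabla .
\]
Here $\cF^0$ is the sheaf of endomorphisms preserving the parabolic flags, and $\cF^1\cong(\cF^0)^*\otimes K$ is the sheaf of $L$-valued endomorphisms whose residues are strictly triangular for the flags. Under Serre duality, the maps induced on $H^0$ and $H^1$ are transposes of each other up to sign.

The space $\hM$ is projective over $M$. After twisting by a line bundle from the base, its families are the triples $(E,\nabla,\sigma)$ in which $\sigma$ is a section that is nonzero on every fibre.

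\subsection{Ruled surfaces and their blowing-ups}

Let $\eta$ be the tautological section of the pull-back of $L$ to $\bL$. We write $\pi$ for every projection to $C$. Let $F_i\subset\Sigma$ be the fibre over $t_i$. Near $t_i$ we take a local coordinate $z$ and trivialize $L$ by $dz/z$. Let $\widetilde\Sigma$ be the blowing-up of $\Sigma$ at the points $\eta=\nu_{ij}$ of the $F_i$, and $\widetilde F_i$ the proper transform of $F_i$. Then $\oK=\widetilde\Sigma\setminus\bigcup\widetilde F_i$. Over a neighbourhood of $t_i$,
\begin{equation}\label{localK}
\cK=\{(z,\eta,u)\mid zu=\theta_i(\eta)\}.
\end{equation}
For $g=0$ and $r=2$, the surface $\cK$ is $\cK_n'$ or $\widetilde\cK'_n$ of \cite[\S2.2]{KS}. The Hilbert schemes of points on these smooth surfaces are smooth and irreducible.

\subsection{Blowing-ups defined by linear equations}

Let $X$ be an irreducible variety. A \emph{square system} on $X$ consists of vector bundles $\cA$ and $\cB$ of ranks $m+1$ and $m$, a surjection $\kappa\colon\cA\to\cO_X$, and a map $\Psi\colon\cA\to\cB$. Let $\Lambda$ be the zero scheme of the $m\times m$ minors of $\Psi$, and $\Delta$ the zero scheme of $\det(\Psi|_{\ker\kappa})$. The \emph{scheme of solutions} is
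\[
Y=\{\kappa=1,\ \Psi=0\}\subset\cA .
\]

The ideals of $\Lambda$ and $\Delta$ are Fitting ideals of $\operatorname{coker}\Psi^*$ and of its quotient by $\kappa$. So they depend only on the linear functor $T\mapsto\ker\Psi_T$ on $X$-schemes, together with $\kappa$. The spaces $X[\Lambda/\Delta]$ are the affine modifications of \cite{KZ}.

\begin{Lem}\label{cramer}
Suppose that $\Delta\ne X$, that $Y$ is reduced, and that the preimage of $\Delta$ is nowhere dense in $Y$. Then $Y\cong X[\Lambda/\Delta]$ over $X$. In particular $Y$ is irreducible.
\end{Lem}

\begin{proof}
Locally on $X$, the scheme $Y$ is given by $m$ equations $Ay=b$ in $m$ unknowns. Put $\delta=\det A$. By assumption $\delta$ is not a zero divisor on $Y$. Thus the coordinate ring of $Y$ embeds in its localization at $\delta$, which is $\cO_X[1/\delta]$. By Cramer's rule the image is generated by the $y_j=\delta_j/\delta$, where $\delta,\delta_1,\dots,\delta_m$ are, up to sign, the maximal minors of $(A\,|\,b)$. Now $\Spec\cO_X[\delta_1/\delta,\dots,\delta_m/\delta]$ is the chart of the blowing-up on which $\delta$ generates the exceptional ideal. These local isomorphisms agree outside $\Delta$, so they glue.
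\end{proof}

\subsection{Jumping loci}

For $r=2$ put $E^\pm=\{s\in E\mid s(t_1)\in l_1^\pm\}$. Let $G$ be one of $E(-B)$ and $E^\pm(-B)$, where $B$ is a fixed effective divisor. Let $\hM(G)\subset\hM$ be the closed subscheme where $\sigma$ is a section of $G$. Thus $\hM(E)=\hM$.

\begin{Prop}\label{BN}
\begin{enumerate}
\item The scheme $\hM(G)$ is empty or smooth of pure dimension $2N+\chi(G)-1$.
\item The locus $h^0(G)\ge2$ has codimension at least $2$ in $M$, and its preimage in $\hM(G)$ is nowhere dense.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $x=(E,\nabla)\in M$. If $G$ involves an eigenline, order the eigenvalues so that it is the parabolic line at $t_1$. Then $\cF^0\subset\cEnd(G)$, and dually $\cEnd(G)\otimes K\subset\cF^1$. The map $T_xM\to H^1(\cF^0)$ and the cup product give
\[
\beta\colon T_xM\to\Hom(H^0(G),H^1(G)),
\]
whose transpose is $\mu\colon H^0(G)\otimes H^0(G^*\otimes K)\to T_x^*M$.

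We claim that $\mu(\sigma\otimes\xi)=0$ implies $\sigma\otimes\xi=0$. The image of $T_xM$ in $H^1(\cF^0)$ is the kernel of $H^1(\cF^0)\to H^1(\cF^1)$. By duality, $\mu(\sigma\otimes\xi)=0$ therefore gives $\psi\in H^0(\cF^0)$ with
\[
\nabla\psi-\psi\nabla=\sigma\otimes\xi .
\]
We use the classical argument for rank one commutators (see \cite{Gur} and \cite[Lemma 12.7]{EG}). The eigenvalues of $\psi$ are constant, so we may assume that $\psi$ is not injective. Work at the generic point of $C$. For $s\in\ker\psi$ we have $\psi\nabla s=-\xi(s)\sigma$. If $\xi$ vanishes on $\ker\psi$, then $\ker\psi$ is invariant. Otherwise $\sigma$ lies in the image of $\psi$, and then this image is invariant. In both cases irreducibility gives $\psi=0$. This proves the claim.

Put $a=h^0(G)$ and $b=h^1(G)$. Near $x$, the cohomology of $G$ is computed, compatibly with base change, by a map $u\colon\cO^a\to\cO^b$ with $u(x)=0$ and derivative $\beta$. The scheme $\hM(G)$ is given in $M\times\bP^{a-1}$ by the $b$ equations $u\sigma=0$. Their differentials are independent, because $\mu(\sigma\otimes\,\cdot\,)$ is injective. This proves (1).

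Suppose $a\ge2$. Since $\chi(G)\le1$, we have $b\ge1$. By the claim, $\bP(\ker\mu)$ misses the Segre variety, so $\mu$ has rank at least $a+b-1$. (This is Hopf's lemma.) Hence the stratum $u=0$ has codimension at least $a+b-1\ge2$. Its preimage in $\hM(G)$ has dimension at most $2N-b$, which is less than $2N+a-b-1$.
\end{proof}

\begin{Rem}
It follows that $\hM\to M$ is the blowing-up of the jumping locus $h^0(E)\geq2$, with the scheme structure given by the maximal minors of $u$. Indeed, for $G=E$ we have $a=b+1$, and $\hM$ is reduced and is the closure of the graph of the map defined by the signed maximal minors.
\end{Rem}

\section{Geometric description for Higgs bundles}\label{sechiggs}

In this section $\lambda=0$, the rank is arbitrary, and $\Phi$ denotes the Higgs field. Let $\cH$ be the vector space of polynomials
\[
P=\kappa\eta^r+a_1\eta^{r-1}+\dots+a_r,\qquad\kappa\in\bC,\quad a_j\in H^0(L^j),
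\]
whose restriction to $F_i$ is $\kappa\theta_i$ for all $i$. Elements with $\kappa=1$ exist. Indeed, $a_1$ exists by \eqref{generic} and the residue theorem, and $H^1(L^j(-D))=0$ for $j\ge2$. The kernel of $\kappa$ is $\cH_0=\bigoplus_{j=1}^rH^0(L^j(-D))$, of dimension
\[
g+\sum_{j=2}^r\bigl(g-1+(j-1)\ell\bigr)=N .
\]

By \eqref{localK}, each $P\in\cH$ is divisible on $\cK$ by the equation of $D$. The quotient $\overline P$ is a section of $\pi^*(L^r(-D))$. We obtain a square system on $\Hilb^N(\cK)$, whose fibre at $Z$ is
\begin{equation}\label{ev}
\cH\longrightarrow H^0\bigl(Z,\pi^*(L^r(-D))\bigr),\qquad P\longmapsto\overline P|_Z .
\end{equation}
Let $\Lambda_H\subset\Delta_H$ be the associated subschemes.

\begin{Thm}\label{higgs}
There is an isomorphism $\hM_H\cong\Hilb^N(\cK)[\Lambda_H/\Delta_H]$. When the spectral curve is smooth, the subscheme attached to $(E,\Phi,\sigma)$ is the zero divisor of $\sigma$ on it. The preimage of $\Delta_H$ is the jumping locus $h^0(E)\ge2$.
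\end{Thm}

\begin{proof}
\textbf{Step 1.} We identify $\hM_H$ with the scheme of solutions of \eqref{ev}, working over an arbitrary base $T$.

Let $\kappa=1$. Near $t_i$ write $P=\theta_i(\eta)+zP_1$, so that $\overline P=u+P_1$. By \eqref{localK}, the curve $\overline P=0$ in $\cK$ maps isomorphically onto the spectral curve $C_P=\{P=0\}\subset\bL$. So a solution is a pair $(P,Z)$ in which $Z\subset C_P$ is flat of length $N$ over $T$.

Put $\cR=\pi_*\cO_{C_P}=\bigoplus_{j=0}^{r-1}L^{-j}$. The coefficient of $\eta^{r-1}$ defines a perfect pairing on $\cR$. Hence $\cR^*\cong\cR\otimes L^{r-1}$ as $\cR$-modules.

Given $(E,\Phi,\sigma)$, put $P=\det(\eta-\Phi)$. Then $E$ is an $\cR$-module. The map $\cR\to E$, $1\mapsto\sigma$, is injective on every fibre, with colength $\deg E+\binom r2\ell=N$. Its transpose
\begin{equation}\label{ideal}
E^*\otimes L^{1-r}\longrightarrow\cR
\end{equation}
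is $\cR$-linear and injective on every fibre. So it is the ideal of a subscheme $Z\subset C_P$, flat of length $N$.

Conversely, let $(P,Z)$ be a solution. The sheaf $\pi_*I_Z$ is flat over $T$ and torsion free on the fibres, hence locally free. Define $E$ by \eqref{ideal}, let $\Phi$ be the action of $\eta$, and let $\sigma$ be the image of $1$ under the transposed map. The characteristic polynomial of $\Phi$ is $P$, because $E=\cR$ outside a relative divisor. The two constructions are inverse to each other. If $C_P$ is smooth, then $E=\pi_*\cO_{C_P}(Z)$ with its canonical section.

\textbf{Step 2.} General $N$ points of $\cK$ impose independent conditions on the $N$-dimensional space $\cH_0$. Thus $\Delta_H\ne\Hilb^N(\cK)$. We have $\cH_0=H^0(\cR\otimes L^r(-D))$. So at a solution $(P,Z)$, the kernel of \eqref{ev} on $\cH_0$ is
\[
H^0\bigl(\pi_*I_Z\otimes L^r(-D)\bigr)=H^0(E^*\otimes K)=H^1(E)^* .
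\]
Hence the preimage of $\Delta_H$ is the locus $h^0(E)\ge2$. By Proposition \ref{BN}, this locus is nowhere dense and $\hM_H$ is smooth. Lemma \ref{cramer} applies.
\end{proof}

\begin{Rem}
The zeros of $\sigma$ on the spectral curve are the pairs of apparent singularities and dual parameters of \cite[\S2.4]{KS}. (For traceless fields of rank $2$, they differ from the pairs with $\Phi\sigma(q)=p\,\sigma(q)$ by the involution $\eta\mapsto-\eta$.)

Let $g=0$, $r=2$, $n=5$ and $\nu_i^-=-\nu_i^+$. Then $\cH_0=H^0(\cO(1))$, and any $\overline P$ with $\kappa=1$ defines a double cover of the total space of $\cO(1)$ by $\cK$. The centre $\Lambda_H$ is the scheme of fibres of this cover, which is the centre $\widetilde Z$ of \cite[\S3.2]{KS}. So the injection of \cite[Theorem 1.2]{KS} is an open immersion.
\end{Rem}

\section{Geometric description for connections}\label{secconn}

From now on $r=2$, so $\deg E=2g-1$ and $N=4g-3+n$. The results of this section hold for both $\lambda=0$ and $\lambda=1$.

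\subsection{Frobenius--Hecke sheaves with residues}

Let $\Quot=\Quot^N(V^*)$ be the scheme of subsheaves $E^*\subset V^*=\cO\oplus L$ of colength $N$. It is smooth, projective and irreducible of dimension $2N$. Dualizing, its points are the triples $(E,\sigma,\tau)$ with $\deg E=2g-1$, $\sigma\in H^0(E)$, $\tau\in H^0(E\otimes L)$ and $\sigma\wedge\tau\ne0$. We identify $L|_{t_i}$ with $\bC$ by the residue.

\begin{Def}
Let $\cQ$ be the scheme of tuples $(E,\sigma,\tau,R_1,\dots,R_n)$, where $(E,\sigma,\tau)\in\Quot$, and $R_i\in\End(E|_{t_i})$ has characteristic polynomial $\theta_i$ and satisfies $R_i\sigma(t_i)=\tau(t_i)$. Let $\cQ^\circ\subset\cQ$ be the open set where $\sigma$ and $\tau$ have no common zero.
\end{Def}

We regard $\Sigma$ as the bundle of rank one quotients of $V^*$. Suppose that $\sigma$ and $\tau$ have no common zero. Then their matrix is locally equivalent to $\operatorname{diag}(1,w)$, also in families. So $V^*/E^*$ is an invertible sheaf on the divisor $\sigma\wedge\tau=0$, and it defines a lifting of this divisor to $\Sigma$. The lifting is
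\begin{equation}\label{Z}
Z=\{\tau-\eta\sigma=0\}\subset\Sigma,
\end{equation}
where $\tau-\eta\sigma$ is viewed as a section of $\pi^*(E\otimes L)(C_\infty)$. Conversely, a lifting of a divisor of degree $N$ gives such a quotient of $V^*$. This open part of $\Quot$ is therefore the open part of $\Hilb^N(\Sigma)$ formed by the subschemes that $\pi$ embeds in $C$. The same holds for any rank $2$ bundle in place of $V$.

\begin{Prop}\label{Q}
The scheme $\cQ$ is smooth and irreducible, and $\cQ\to\Quot$ is affine and birational. The open set $\cQ^\circ$ is isomorphic to the open subset of $\Hilb^N(\oK)$ formed by the subschemes that $\pi$ embeds in $C$.
\end{Prop}

\begin{proof}
The map $\cQ\to\Quot$ is affine by definition. Pass to the bundle of frames of the fibres $E|_{t_i}$. The map from this bundle to $(\mathrm{Mat}_2)^n$ given by the matrices $(\sigma(t_i),\tau(t_i))$ is smooth. Indeed, the tangent space of $\Quot$ is $H^0(\mathcal T)$, where $\mathcal T=\cHom(V,E)/\cEnd(E)$. Modulo changes of frames, the differential is the restriction $H^0(\mathcal T)\to\bigoplus_i\mathcal T|_{t_i}$. This is surjective because $\mathcal T$ is a torsion sheaf.

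The framed version of $\cQ$ is the base change, along this smooth map, of the product of the maps
\[
\bC^2\times\{R\mid\det(\eta-R)=\theta_i(\eta)\}\longrightarrow\mathrm{Mat}_2,\qquad(s,R)\longmapsto(s,Rs).
\]
Each of them has a smooth irreducible source. Each is an isomorphism over the invertible matrices, where $R$ is a companion matrix in the basis $s,Rs$. So $\cQ$ is smooth and has a dense open subset isomorphic to an open subset of $\Quot$.

For the last assertion we show that the choices of $R_i$ correspond to the liftings of \eqref{Z} to $\oK$ near $t_i$. We work over a local base, in the local ring at $t_i$. Both kinds of data exist only if $\sigma(t_i)\ne0$. Choose a frame $(\sigma,f)$ and write $\tau=p\sigma+wf$, so that $Z=\{w=0,\ \eta=p\}$. By \eqref{localK}, a lifting is a function $u$ modulo $w$ with $zu\equiv\theta_i(p)$.

Given $R_i$, extend it to a local endomorphism $\widetilde R=\left(\begin{smallmatrix}p&\alpha\\w&\beta\end{smallmatrix}\right)$ with $\widetilde R\sigma=\tau$, and put
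\[
u=\frac{\theta_i(\eta)-\det(\eta-\widetilde R)}{z}\bigg|_Z=\frac{\theta_i(p)+\alpha w}{z}\bmod w .
\]
The first expression does not involve the frame, and the second depends only on $\alpha(0)$. So $u$ depends only on $R_i$.

Conversely, represent a lifting by $u$ and write $zu-\theta_i(p)=\alpha w$. Since $w$ is not a zero divisor, $\alpha(0)$ is independent of the representative. As $\theta_i(p(0))+\alpha(0)w(0)=0$, the matrix
\[
R_i=\begin{pmatrix}p(0)&\alpha(0)\\w(0)&\nu_i^++\nu_i^--p(0)\end{pmatrix}
\]
has characteristic polynomial $\theta_i$. The two constructions are inverse to each other.
\end{proof}

\begin{Lem}\label{general}
Let $0\le m\le N$, and let $G^*\subset V^*$ be the subsheaf of colength $m$ defined by $m$ general points of $\Sigma$. Let $\sigma,\tau$ be the components of $V\to G$. Then $\sigma$ has no zeros, $\sigma\wedge\tau$ has no zeros on $D$, and $h^1(G)=N-m$. Evaluation on $\sigma$ gives an isomorphism $H^1(G^*\otimes K)\to H^1(K)$.
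\end{Lem}

\begin{proof}
The points avoid $C_\infty$ and the $F_i$, which gives the first two assertions. The space $H^0(V^*\otimes K)=H^0(K)\oplus H^0(K\otimes L)$ has dimension $N$. It is a space of sections of a line bundle on $\Sigma$, so $m$ general points impose independent conditions on it. Now use $H^1(K\otimes L)=0$ and the cohomology sequence of
\[
0\to G^*\otimes K\to V^*\otimes K\to\bC^m\to0 .\qedhere
\]
\end{proof}

\subsection{Geometric description of $\hM$}

Putting $\tau=\nabla\sigma$ and $R_i=\res_{t_i}\nabla$ defines a morphism $\hM\to\cQ$. Consider on $\cQ$ the following linear problem: find a scalar $\kappa$ and a $\kappa\lambda$-connection $\nabla$ on $E$ such that
\begin{equation}\label{problem}
\res_{t_i}\nabla=\kappa R_i\quad(1\le i\le n),\qquad\nabla\sigma=\kappa\tau .
\end{equation}
The functor of solutions with $\kappa=1$ is $\hM$.

\begin{Thm}\label{conn}
The problem \eqref{problem} is given by a square system on $\cQ$. Let $\Lambda\subset\Delta$ be the associated subschemes. The complement of $\Delta$ is the locus where $\sigma$ has no zeros and $h^0(E)=1$, and
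\[
\hM\cong\cQ[\Lambda/\Delta].
\]
\end{Thm}

\begin{proof}
\textbf{Step 1.} We construct the system. Choose a nonempty reduced divisor $H$, disjoint from $D$, such that $H^1(\cEnd(E)\otimes K(H))$ and $H^1(E\otimes K(H))$ vanish for all points of $\Quot$.

Let $\cA$ parametrize the pairs $(\kappa,\nabla)$, where $\nabla\colon E\to E\otimes L(H)$ is a $\kappa\lambda$-connection with residue $\kappa R_i$ at each $t_i$. For fixed $\kappa$, the local choices of $\nabla$ form a torsor under $\cEnd(E)\otimes K(H)$. By the vanishing of $H^1$, $\cA$ is a vector bundle compatible with base change, $\kappa$ is surjective, and $\ker\kappa$ has rank $4(g-1+\deg H)$.

The section $\nabla\sigma-\kappa\tau$ has no pole on $D$. Put
\[
\Psi(\kappa,\nabla)=\bigl((\res_h\nabla)_{h\in H},\ \nabla\sigma-\kappa\tau\bigr)\in
\bigoplus_{h\in H}\End(E|_h)\oplus H^0(E\otimes K(H)).
\]
The kernel of $\Psi$ is the functor of solutions of \eqref{problem}. Define a map $\Psi'$ from the target of $\Psi$ to $\bigoplus_hE|_h\oplus\bC$ by
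\[
\Psi'\bigl((\psi_h),s\bigr)=\Bigl(\bigl(\psi_h\sigma(h)-\res_hs\bigr)_h,\ \sum_h\tr\psi_h\Bigr).
\]
Then $\Psi'\Psi=0$. For the last component this is the residue theorem together with \eqref{generic}.

\textbf{Step 2.} We show that $\Psi'$ is surjective at every point. Let $((\xi_h),c)$ be a linear form vanishing on its image. Varying $s$ and using Serre duality, we see that the $\xi_h$ are the values of a section $\xi\in H^0(E^*)$. Varying $\psi_h$, we get $\sigma(h)\otimes\xi(h)=-c\cdot\mathrm{id}$. The left side has rank at most one, so $c=0$. Then $\sigma\otimes\xi$ lies in $H^0(\cEnd(E)(-H))$, which is zero by the choice of $H$. Hence $\xi=0$.

Thus $\cB=\ker\Psi'$ is a vector bundle of rank
\[
4\deg H+(4g-3+2\deg H)-(2\deg H+1)=4(g-1+\deg H),
\]
and $(\cA,\cB,\kappa,\Psi)$ is a square system.

\textbf{Step 3.} We determine $\Delta$. At a point of $\cQ$, let $B$ be the divisor of zeros of $\sigma$. The kernel of $\Psi$ on $\ker\kappa$ consists of the $\psi\in H^0(\cEnd(E)\otimes K)$ with $\psi\sigma=0$. Since $E/\cO(B)\cong(\det E)(-B)$ and $E\otimes(\det E)^{-1}\cong E^*$, this kernel is
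\[
H^0(E^*\otimes K(B))=H^1(E(-B))^* .
\]
Its dimension is $h^0(E(-B))-1+2\deg B$, and $h^0(E(-B))\geq1$. So it vanishes exactly when $B=0$ and $h^0(E)=1$. By Lemma \ref{general} with $m=N$, we have $\Delta\ne\cQ$.

By Proposition \ref{BN}, $\hM$ is smooth of pure dimension $2N$, and the locus $h^0(E)\ge2$ is nowhere dense in it. The locus where $\sigma$ has a zero is $\bigcup_{q\in C}\hM(E(-q))$, of dimension at most $2N-1$. So Lemma \ref{cramer} applies.
\end{proof}

\subsection{Jumping families on $\bP^1$}

Let $g=0$, so that $N=n-3$. Choose a coordinate $z$ with $\infty\notin D$, and put $\Pi(z)=\prod_i(z-t_i)$. For $0\le k\le N$ consider
\[
\sigma=\binom{a_1}{a_2},\qquad\tau=\binom{b_1}{b_2}\frac{dz}{\Pi},
\]
where $a_1$ and $b_2$ are monic polynomials of degrees $k$ and $N-k$, and $\deg a_2<k$, $\deg b_1<N-k$. The determinant $W=a_1b_2-a_2b_1$ is monic of degree $N$. Let $E$ be $\cO^2$ on $\bC$, glued to $V$ by $(\sigma,\tau)$ where $W\neq0$.

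These data form an open subset $\bC^{2N}$ of $\Quot$. It is the set where $V^*/E^*$ is supported on $\bC$ and has as a basis the $z^j(1,0)$ with $j<k$ and the $z^j(0,1)$ with $j<N-k$. Let $\cQ_k$ be its preimage in $\cQ$. It is obtained by adding matrices $R_i$ with characteristic polynomial $\theta_i$ and $R_i\sigma(t_i)={}^t(b_1(t_i),b_2(t_i))/\Pi'(t_i)$. These equations say that
\[
\binom{y_1}{y_2}:=\frac1\Pi\binom{b_1}{b_2}-\sum_i\frac{R_i}{z-t_i}\binom{a_1}{a_2}-\lambda\binom{a_1'}{a_2'}
\]
is a vector of polynomials. We write $[f]$ for the quotient in the division of a polynomial $f$ by $a_1$.

\begin{Thm}\label{charts}
Over $\cQ_k$, the space $\hM$ is the scheme of pairs of polynomials $\alpha_0,\alpha_1$ of degree less than $k$ such that
\begin{equation}\label{system}
a_2\alpha_0\equiv y_1,\qquad a_2^2\alpha_1\equiv y_2+a_2[y_1-a_2\alpha_0]\pmod{a_1}.
\end{equation}
The centre $\Lambda$ is defined by the maximal minors of these $2k$ linear equations, and $\Delta$ by the cube of the resultant of $a_1$ and $a_2$. The universal family is
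\begin{equation}\label{family}
\nabla=\lambda d+\left(\sum_i\frac{R_i}{z-t_i}+\begin{pmatrix}\beta&\alpha\\\gamma&-\beta\end{pmatrix}\right)dz,
\end{equation}
where
\[
\alpha=\alpha_0+a_1\alpha_1,\qquad\beta=[y_1-a_2\alpha],\qquad\gamma=[y_2+a_2\beta].
\]
A point of $\hM$ of bundle type $\cO(k)\oplus\cO(-k-1)$ lies over $\cQ_k$ whenever $\infty$ is not one of its apparent singularities. So these charts, for $k\le N/2$ and varying $z$, cover $\hM$.
\end{Thm}

\begin{proof}
We work over an arbitrary ring. On $\bC$, a $\lambda$-connection with residues $R_i$ has the form $\lambda d+(\sum_iR_i/(z-t_i)+A)dz$ with a polynomial matrix $A$. The condition $\nabla\sigma=\tau$ reads $A\sigma={}^t(y_1,y_2)$. Assume this, and consider regularity at $\infty$.

A frame of $E$ at $\infty$ is given by $\sigma$ and $z^{-N-1}\,{}^t(b_1,b_2)$. Put $f={}^t(0,1)$. Since
\[
{}^t(b_1,b_2)=(b_1/a_1)\sigma+(W/a_1)f,
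\]
another frame is $(\sigma,z^{-k-1}f)$. In this frame the first column of the connection matrix is regular, because $\nabla\sigma=\tau$. The trace is $\tr A\,dz$ plus a regular form, because $\sum_i\tr R_i=\lambda$. The upper right entry is
\[
z^{-k-1}a_1^{-1}\Bigl(\sum_i\frac{(R_i)_{12}}{z-t_i}+A_{12}\Bigr)dz .
\]
So $\nabla$ is regular at $\infty$ if and only if $\tr A=0$ and $\deg A_{12}<2k$.

Write $A$ as in \eqref{family}, with $\alpha=\alpha_0+a_1\alpha_1$. The remaining equations are
\[
a_1\beta=y_1-a_2\alpha,\qquad a_1\gamma=y_2+a_2\beta .
\]
The first is solvable exactly when the first congruence of \eqref{system} holds, and then $\beta=[y_1-a_2\alpha_0]-a_2\alpha_1$. The second is then solvable exactly when the second congruence holds. The solutions $\beta,\gamma$ are unique.

The same computation solves \eqref{problem} for any $\kappa$, with $y_j$ replaced by $\kappa y_j$. Hence \eqref{system} defines the same $\Lambda$ and $\Delta$ as in Theorem \ref{conn}. Its matrix is block triangular, and the diagonal blocks are multiplication by $a_2$ and by $a_2^2$ modulo $a_1$. This gives the determinant.

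Finally, if $E\cong\cO(k)\oplus\cO(-k-1)$, then $\sigma$ has exactly $k$ zeros. They are at least double zeros of $\sigma\wedge\nabla\sigma$, so $2k\le N$. If $\sigma\wedge\nabla\sigma$ does not vanish at $\infty$, the Hermite normal form of the matrix $(\sigma,\tau)$ is a point of $\cQ_k$ with $a_2=0$.
\end{proof}

\begin{Rem}
For $n=5,6$ only $k=0,1$ are needed, and nothing is blown up for $k=0$. For $k=1$ write $a_1=z-q$ and $a_2=\varepsilon$. Then \eqref{system} is
\[
\varepsilon\alpha_0=y_1(q),\qquad\varepsilon^2\alpha_1=y_2(q)+\varepsilon y_1'(q).
\]
Up to the invertible ideal $(\varepsilon)$, the centre is $\bigl(\varepsilon^2,\ \varepsilon y_1(q),\ y_2(q)+\varepsilon y_1'(q)\bigr)$. This one blowing-up takes the place of the sequence in \cite[\S5.3]{KS}.

Let $n=5$, $\lambda=1$, $\varepsilon=0$ and $q\notin D$. The equations force $b_1=\Pi(q)$ and $b_2=z-q$. So \eqref{Z} is a double point on $C_\infty$ with slope $1/\Pi(q)$, which agrees with the limit found there.
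\end{Rem}

\section{The dual parameters along the jumping locus}\label{secapp}

In this section $r=2$ and $\lambda=1$. At a general point of $\hM$, the apparent singularities $q_j$ are the zeros of $\sigma\wedge\nabla\sigma$, and the dual parameters are defined by $\nabla\sigma(q_j)=p_j\sigma(q_j)$, as in \cite[\S5.1]{KS}. Thus $\phi$ is given by \eqref{Z} with $\tau=\nabla\sigma$. It is birational by Proposition \ref{Q} and Theorem \ref{conn}. For a quasi-projective surface $S$ with a birational map to $\Sigma$, let $\phi_S\colon\hM\dashrightarrow\Sym^N(S)$ be the induced map.

\subsection{The domain of definition}

We first construct cyclic vectors with prescribed zeros.

\begin{Lem}\label{exist}
If $N\ge2$, then $\hM(E(-t_1))$ is nonempty. If $N\ge3$, then both $\hM(E^+(-t_1))$ and $\hM(E^-(-t_1))$ are nonempty.
\end{Lem}

\begin{proof}
Take $(G,\sigma,\tau)$ as in Lemma \ref{general}, so $\deg G=m-\ell$. Prescribe any two exponents at each $t_i$, with total sum $\ell-m$. Since $\sigma(t_i)$ and $\tau(t_i)$ form a basis, there is an endomorphism $R_i$ of $G|_{t_i}$ with these eigenvalues and $R_i\sigma(t_i)=\tau(t_i)$.

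As $\sigma$ has no zeros, connections with residues $R_i$ and $\nabla\sigma=\tau$ exist locally. They form a torsor under $\cHom(G/\cO\sigma,G)\otimes K\cong G^*\otimes K$. Under this isomorphism the trace is evaluation on $\sigma$, up to sign. The trace of the class of the torsor is the obstruction to a connection on $\det G$ with residues $\tr R_i$. It vanishes because $\deg G+\sum\tr R_i=0$. By Lemma \ref{general} the class itself vanishes, so such a connection exists globally.

We use the exponents $\nu_i^\pm$ for $i\ge2$. For the first assertion, take $m=N-2$ and the exponents $\nu_1^\pm+1$ at $t_1$, and put $E=G(t_1)$.

For the second, take $m=N-3$ and the exponents $\nu_1^++2$ and $\nu_1^-+1$. Let $G'\supset G$ be obtained by allowing a simple pole at $t_1$ along an eigenline with eigenvalue $\nu_1^++2$. Then $G'$ has exponents $\nu_1^\pm+1$, and $G$ consists of the sections of $G'$ whose value at $t_1$ lies in the eigenline for $\nu_1^-+1$. So $E=G'(t_1)$ satisfies $G=E^-(-t_1)$. The other sign is symmetric.
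\end{proof}

We detect indeterminacy by the following observation.

\begin{Lem}\label{sweep}
Let $\mu\colon S'\to S$ be a birational morphism of surfaces birational to $\Sigma$. Let $Y\subset\hM\times S'$ be an irreducible closed subset which dominates $\hM$, and whose fibre over a general point $x$ is contained in the support of $\phi_{S'}(x)$. If $\phi_S$ is regular at $x_0$, then $\mu(Y_{x_0})$ is finite.
\end{Lem}

\begin{proof}
Over the domain of $\phi_S$, the condition that $\mu(y)$ lies in the support of $\phi_S(x)$ is closed in $(x,y)$. It holds on a dense subset of $Y$, hence on $Y_{x_0}$.
\end{proof}

\begin{Thm}\label{domain}
The domain of definition of $\phi_\Sigma$ is exactly $\hM^\circ$. On it, $\phi$ lifts to an open immersion into the blowing-up of $\Hilb^N(\oK)$ along the scheme-theoretic closure of $\Lambda\cap\cQ^\circ$. The complement of $\hM^\circ$ has codimension at least $2$, and it is nonempty if and only if $N\ge2$. If $g=0$, then $\hM^\circ\to M$ is surjective.
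\end{Thm}

\begin{proof}
The sections $\sigma$ of $E$ and $\nabla\sigma$ of $E\otimes L$ both vanish at $q$ exactly when $q$ is a zero of $\sigma$ on $D$ or a multiple zero of $\sigma$. So $\hM^\circ$ is the preimage of $\cQ^\circ$. The open immersion now follows from Theorem \ref{conn} and Proposition \ref{Q}.

The complement of $\hM^\circ$ is
\[
\bigcup_i\hM(E(-t_i))\ \cup\ \bigcup_{q\in C}\hM(E(-2q)).
\]
It has dimension at most $2N-2$ by Proposition \ref{BN}. At its points $\sigma\wedge\nabla\sigma$ has a multiple zero, which requires $N\ge2$. The converse is Lemma \ref{exist}. For $g=0$, a general section of $\cO(k)\oplus\cO(-k-1)$ has only simple zeros, none of them on $D$. This gives the surjectivity.

Let $\cZ\subset\hM\times\Sigma$ be the zero set of $\nabla\sigma-\eta\sigma$. It is locally defined by two equations, so each of its components has dimension at least $2N$. It is finite over $\hM^\circ$, and its other fibres have dimension at most $1$. So the part of $\cZ$ over the complement of $\hM^\circ$ has dimension at most $2N-1$. Hence
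\begin{equation}\label{dominate}
\text{every irreducible component of $\cZ$ dominates $\hM$.}
\end{equation}
For $x\notin\hM^\circ$, the fibre $\cZ_x$ contains a whole fibre of $\Sigma\to C$. By Lemma \ref{sweep}, $\phi_\Sigma$ is not regular at $x$.
\end{proof}

\begin{Rem}
The failure at a pole can be seen in a local example. Take $\nabla=d+\operatorname{diag}(\nu,-\nu)\,dz/z$ and $\sigma={}^t(z-a,z-b)$. The apparent singularities solve $2\nu(z-a)(z-b)+(a-b)z=0$, and $p=\nu+z/(z-a)$. So the dual parameters depend only on $a/b$, and have no limit as $(a,b)\to0$.
\end{Rem}

\subsection{Other birational models of the surface}

Near a pole, choose locally on $\hM$ a frame of $E$ whose values at the pole span $l^+$ and $l^-$. We drop the index $i$. The components of $\sigma$ and $\tau=\nabla\sigma$ then satisfy
\begin{equation}\label{rho}
\tau^\pm=\nu^\pm\sigma^\pm+z\rho^\pm
\end{equation}
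with regular functions $\rho^\pm$. At a point of $\hM$ where $\sigma=z\bar\sigma$, the Leibniz rule gives
\begin{equation}\label{rho0}
\rho^\pm(0)=\bar\sigma^\pm(0).
\end{equation}

\begin{Thm}\label{models}
\begin{enumerate}
\item Suppose $N\le2$, and let $\Sigma'$ be the elementary transform of $\Sigma$ at the $n$ points $\eta=\nu_i^+$. Then $\phi$ lifts to an open immersion of $\hM$ into a blowing-up of $\Hilb^N(\Sigma')$.
\item Suppose $N\ge3$. Then there is no $S$ for which $\phi_S$ is a morphism. In particular, $\phi$ does not lift to a morphism from $\hM$ to any blowing-up of any $\Hilb^N(S)$.
\end{enumerate}
\end{Thm}

\begin{proof}[Proof of (1)]
Let $e_0,e_1$ be the local frame of $V$ which maps to $\sigma,\tau$. Let $V'\supset V$ be generated at each pole by $e_0$ and $(e_1-\nu^+e_0)/z$. Then $\Sigma'$ is the bundle of rank one quotients of $V'^*$. Let $E'\supset E$ be obtained by allowing simple poles along the lines $l_i^-$. By \eqref{rho}, the inclusion $V\subset E$ extends to $V'\subset E'$, again of colength $N$. Its matrix at a pole is
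\[
\begin{pmatrix}\sigma^+(0)&\rho^+(0)\\0&(\nu^--\nu^+)\sigma^-(0)\end{pmatrix}.
\]
If this matrix is zero, then $\sigma=z\bar\sigma$, and $\bar\sigma(0)\in l^-$ by \eqref{rho0}. Then $\sigma\wedge\nabla\sigma=z^2\bar\sigma\wedge\nabla\bar\sigma$ vanishes to order at least $3$. If $V'\to E'$ vanishes at a point outside $D$, then $\sigma$ has a multiple zero there, and $\sigma\wedge\nabla\sigma$ vanishes to order at least $4$. Neither is possible for $N\le2$.

So $V'\to E'$ vanishes nowhere. As in \eqref{Z}, it defines a morphism $\hM\to\Hilb^N(\Sigma')$, which agrees generically with $\phi$. Take a projective closure of $\hM$, and in its product with $\Hilb^N(\Sigma')$ take the closure of the graph. This closure contains $\hM$ as an open subset. It is projective and birational over $\Hilb^N(\Sigma')$, so it is a blowing-up by \cite[Theorem II.7.17]{Har}.
\end{proof}

\begin{proof}[Proof of (2)]
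Let $\cE^\pm\subset\widetilde\Sigma$ be the exceptional curves over $t_1$. Let $U$ be a neighbourhood of $t_1$ containing no other pole.

\textbf{Step 1.} We lift $\cZ$ to $\widetilde\Sigma$ over $U$. The components of $\tau-\eta\sigma$ are
\[
s^\pm=z\rho^\pm-(\eta-\nu^\pm)\sigma^\pm ,
\]
and $s^\pm$ vanishes along $\cE^\pm$. Divide $s^\pm$ by a local equation of $\cE^\pm$, and let $\widetilde\cZ\subset\hM\times\widetilde\Sigma|_U$ be the common zero set of the two quotients. Intrinsically, we regard $\tau-\eta\sigma$ as a section of the modification of $\pi^*(E\otimes L)(C_\infty)$ along $\cE^\pm$ defined by the lines $l^\mp$. Over $U\setminus\{t_1\}$ we have $\widetilde\cZ=\cZ$.

We compute the fibre $\widetilde\cZ_y\subset\hM$ over a point $y$ above $t_1$. For $y\in\widetilde F_1$ it is
\begin{equation}\label{fib1}
\widetilde\cZ_y=\{\sigma(t_1)=0\}.
\end{equation}
This is clear away from $\cE^\pm$. At the point $\widetilde F_1\cap\cE^+$, use the coordinates $e=\eta-\nu^+$ and $f=z/e$, in which $s^+/e=f\rho^+-\sigma^+$. For $y\in\cE^+\setminus\widetilde F_1$, use the coordinates $z$ and $v=(\eta-\nu^+)/z$. We get
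\begin{equation}\label{fib2}
\widetilde\cZ_y=\{\sigma^-(0)=0,\ \rho^+(0)=v(y)\sigma^+(0)\}.
\end{equation}
The formulas for $\cE^-$ are symmetric.

By Lemma \ref{exist} we can choose $x^\pm\in\hM(E^\mp(-t_1))$. By \eqref{rho0}, \eqref{fib1} and \eqref{fib2},
\begin{equation}\label{contain}
\{x^\pm\}\times(\widetilde F_1\cup\cE^\pm)\subset\widetilde\cZ .
\end{equation}

\textbf{Step 2.} We show that $\dim\widetilde\cZ_y\le2N-2$ for all $y$ above $t_1$. For \eqref{fib1} this is Proposition \ref{BN}. The set \eqref{fib2} is closed in $\hM(E^+)$, which has pure dimension $2N-1$. It suffices to show that it contains no component of $\hM(E^+)$.

Let $\Theta\subset\hM$ be the preimage of $\Delta$. By Theorem \ref{conn}, a point of $\Theta\cap\hM(E^+)$ satisfies one of the following conditions:
\begin{itemize}
\item it lies in $\hM(E(-t_1))$;
\item it lies in $\hM(E^+(-q))$ for some $q\ne t_1$;
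\item $h^0(E^+)\ge2$;
\item $h^0(E^+)=1$ and $h^0(E)\ge2$.
\end{itemize}
By Proposition \ref{BN}, each condition defines a subset of $\hM(E^+)$ of dimension at most $2N-2$. For the last one, note that this subset injects into $M$. So $\Theta$ contains no component of $\hM(E^+)$.

The complement $\hM\setminus\Theta=\cQ\setminus\Delta$ lies in $\cQ^\circ$, so it is open in $\Hilb^N(\oK)$. Over it, $\widetilde\cZ$ has finite fibres, by \eqref{fib1} and \eqref{fib2}. The components of $\widetilde\cZ$ have dimension at least $2N$. So those lying over this open set dominate it, and are therefore contained in the universal subscheme.

Thus $\widetilde\cZ_y\setminus\Theta$ is contained in the locus of subschemes $Z\ni y$ that $\pi$ embeds in $C$. This locus has codimension $2$. Indeed, the part of $Z$ near $y$ is $\{w(z)=0,\ v=j(z)\}$, with $w$ monic and $\deg j<\deg w$. The coefficients of $w$ and $j$ are part of a system of local analytic coordinates, and the conditions are $w(0)=0$ and $j(0)=v(y)$. This proves the bound.

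\textbf{Step 3.} Suppose that $\phi_S$ is a morphism. Replacing $S$ by a projective closure, we may assume that $S$ is projective. Choose a smooth projective surface $S'$ with compatible birational morphisms $\mu\colon S'\to S$ and $S'\to\widetilde\Sigma$. Shrink $U$ so that $S'\to\Sigma$ is an isomorphism over $U\setminus\{t_1\}$. Let $F'$ be the fibre of $S'\to C$ over $t_1$, and let $\cZ'\subset\hM\times S'|_U$ be the preimage of $\widetilde\cZ$.

Every component of $\cZ'$ has dimension at least $2N$. By Step 2, the part of $\cZ'$ over $F'$ has dimension at most $2N-1$. So every component meets the part over $U\setminus\{t_1\}$, where $\cZ'=\cZ$. By \eqref{dominate}, Lemma \ref{sweep} applies to the closure of each component. Hence $\mu(\cZ'_x)$ is finite for every $x\in\hM$.

Each irreducible component of $F'$ maps into $\widetilde F_1\cup\cE^+$ or into $\widetilde F_1\cup\cE^-$. By \eqref{contain}, it is contained in $\cZ'_{x^+}$ or in $\cZ'_{x^-}$. So $\mu$ contracts every component of $F'$. The pull-back of an ample divisor of $S$ then has degree zero on $F'$, and hence on every fibre of $S'\to C$. Thus $\mu$ contracts all fibres, which is impossible for a birational morphism.

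The last assertion follows by composing with the Hilbert--Chow morphism.
\end{proof}

\end{document}
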